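\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the canonical embedding theorem]{A short proof of the canonical embedding theorem for Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46A16, 46B80, 46B85}
\keywords{Quasi-Banach space, Lipschitz-free $p$-space, $p$-amenability, random retraction}

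\begin{abstract}
C\'uth and Raunig proved that for metric spaces $\NN\subset\MM$ and $0<p<1$, the canonical map from $\F_p(\NN)$ to $\F_p(\MM)$ is an isomorphic embedding. We give an elementary proof, about a page long, which uses no Lipschitz extension theorem. It covers $p$-metric spaces as well. For metric spaces it bounds the distortion by $2e$, and we show that no smaller constant works for all $p$.
\end{abstract}
\maketitle

\section*{Introduction}

Lipschitz-free $p$-spaces, introduced by Albiac and Kalton \cite{AK09} and studied systematically in \cite{AACD}, linearize Lipschitz maps with values in $p$-Banach spaces. An inclusion $\NN\subset\MM$ induces a canonical linear map from $\F_p(\NN)$ to $\F_p(\MM)$. When $p=1$ this map is an isometry, by duality and McShane's extension theorem. When $p<1$ it need not be \cite[Theorem 6.1]{AACD}, and \cite[Question 6.2]{AACD} asked whether it is at least an isomorphic embedding.

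C\'uth and Raunig \cite[Theorem 3.21]{CR} gave a positive answer for metric spaces, with distortion at most $7\cdot 12^{1/p-1}$. Albiac and Ansorena \cite[Theorem 3.5]{AA} then did so for all $p$-metric spaces, with distortion at most $A^{1/p}$ for a large absolute constant $A$. The purpose of this note is to give a short proof of the following statement, which contains both results and improves both bounds.

\begin{thmx}[see Theorem~\ref{thm:main}]\label{thmx:main}
Let $0<p\leq q\leq 1$ and let $\NN\subset\MM$ be $q$-metric spaces. Then the canonical map from $\F_p(\NN)$ to $\F_p(\MM)$ is an isomorphic embedding with distortion at most $(2e)^{1/q}$. In particular, for metric spaces the distortion is at most $2e$, whatever the value of $p$.
\end{thmx}

Both earlier proofs begin with the reduction to weighted trees and their leaves from \cite[Theorem 3.16]{CR}, and both end with a vector-valued Lipschitz extension theorem. In \cite{CR} this is a theorem of B\'ima \cite{Bima}, which generalizes one of Matou\v sek \cite{Mat}. In \cite{AA} it is a variant in which the target $X$ is enlarged to $L_p(X)$. The extensions in \cite{Bima,AA} are built from Nagata covers, Whitney covers and partitions of unity.

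Our proof needs none of these tools. We remove the cycles from a representation of a given vector (Lemma~\ref{lem:forest}) and then move the vertices of the remaining forest into $\NN$, one at a time (Lemma~\ref{lem:retraction}). Each vertex goes either to the point where its parent went or to its own nearest point. A single random number makes all these choices, and the analysis consists of the triangle inequality and one integral.

Several of the ideas have predecessors. That forests suffice is the substance of \cite[Theorem 2.2]{CR}; we derive it by the concavity argument customary in branched transport, see \cite{BCM}. Random retractions come from work on the $0$-extension problem \cite{CKR} and on Lipschitz extension \cite{LN}. For trees, their existence with some universal constant is known from the theory of random partitions, see \cite{CKR} and \cite[Section 4.2]{LMM}, and Gupta \cite{Gupta} gave a related deterministic construction. The $L_p(X)$-valued extension in \cite{AA} can also be read as a random retraction, so our final averaging step is implicit there. Shifting a logarithmic scale at random, which produces the number $e$, is the ``randomized doubling'' of online algorithms, see \cite{CKNY}. Our contribution is the direct induction proving Lemma~\ref{lem:retraction}, which replaces all covers and partitions, together with the resulting constant and its optimality.

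Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thmx:main}. Section~\ref{sec:sharp} is a complement: it shows that $2e$ is the best constant independent of $p$, which answers \cite[Question 1]{CR} in the negative. Section~\ref{sec:open} records what is left open.

\section{Preliminaries and notation}\label{sec:prelim}

Let $0<p\leq 1$. A \emph{$p$-metric} is a function $d$ such that $d^p$ is a metric; thus a $q$-metric is a $p$-metric whenever $p\leq q\leq 1$. A \emph{$p$-norm} on a real vector space is defined like a norm, with the triangle inequality in the form $\norm{x+y}^p\leq\norm{x}^p+\norm{y}^p$. A \emph{$p$-Banach space} is a complete $p$-normed space.

For a $p$-metric space $(\MM,d)$ with base point $0$, let $\PP(\MM)$ be the vector space with basis $\{\delta(x)\colon x\in\MM\setminus\{0\}\}$, and put $\delta(0):=0$. The space $\F_p(\MM)$ is the completion of $\PP(\MM)$ under the $p$-norm
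\[
\Big\|\sum_i a_i\delta(x_i)\Big\|_{\F_p(\MM)}:=\sup\Big\|\sum_i a_if(x_i)\Big\|_Y,
\]
where $Y$ ranges over $p$-Banach spaces and $f\colon\MM\to Y$ over $1$-Lipschitz maps vanishing at $0$; see \cite[Section 4]{AACD}. Subspaces $\NN\subset\MM$ are assumed to contain the base point. The \emph{canonical map} is the continuous extension of the inclusion $\PP(\NN)\subset\PP(\MM)$.

A \emph{representation of $\mu\in\PP(\MM)$ in $\MM$} is a finite sum
\begin{equation}\label{eq:rep}
\mu=\sum_i a_i\big(\delta(x_i)-\delta(y_i)\big),\qquad a_i\in\R,\quad x_i,y_i\in\MM,
\end{equation}
and its \emph{cost} is $\sum_i|a_i|^pd^p(x_i,y_i)$. We call it \emph{acyclic} if the pairs $\{x_i,y_i\}$ are distinct and are the edges of a forest. The following description of the $p$-norm is standard \cite[Theorem 4.10]{AACD}.

\begin{fact}\label{fact:cost}
For $\mu\in\PP(\MM)$, the number $\norm{\mu}_{\F_p(\MM)}^p$ is the infimum of the costs of the representations of $\mu$ in $\MM$.
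\end{fact}
\begin{proof}
Denote the infimum by $|\mu|^p$. The $p$-triangle inequality gives $\norm{\mu}_{\F_p(\MM)}\leq|\mu|$. Hence $|\cdot|$ is a $p$-norm on $\PP(\MM)$, and $\delta$ is $1$-Lipschitz with respect to it. For the reverse inequality take $f=\delta$, with $Y$ the completion of $(\PP(\MM),|\cdot|)$.
\end{proof}

\section{The canonical embedding}\label{sec:proof}

In this section we prove the following estimate. By density, it implies Theorem~\ref{thmx:main}.

\begin{theorem}\label{thm:main}
Let $0<p\leq q\leq 1$, let $(\MM,d,0)$ be a pointed $q$-metric space and let $0\in\NN\subset\MM$. Then for every $\mu\in\PP(\NN)$,
\[
\norm{\mu}_{\F_p(\MM)}\leq\norm{\mu}_{\F_p(\NN)}\leq(2e)^{1/q}\norm{\mu}_{\F_p(\MM)}.
\]
\end{theorem}

We first remove the cycles.

\begin{lemma}\label{lem:forest}
If $\mu$ has a representation of cost $c$ in $\MM$, then it has an acyclic one of cost at most $c$.
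\end{lemma}
\begin{proof}
Among the representations \eqref{eq:rep} of cost at most $c$, take one with the fewest terms. It is enough to show that the vectors $\delta(x_i)-\delta(y_i)$ are linearly independent, since a loop, a repeated pair or a cycle would give a dependence.

Suppose that $\sum_i b_i(\delta(x_i)-\delta(y_i))=0$ with some $b_i\neq0$. For each $t\in\R$ the coefficients $a_i+tb_i$ represent $\mu$ at cost $\varphi(t):=\sum_i|a_i+tb_i|^pd^p(x_i,y_i)$. The points $-a_i/b_i$ with $b_i\neq 0$ cut $\R$ into segments and two half-lines, on each of which $\varphi$ is concave and nonnegative. So $\varphi$ attains its minimum at one of these points. There the cost is at most $\varphi(0)\leq c$ and one term vanishes, a contradiction.
\end{proof}

The next lemma is the heart of the proof. Note that the forest need not be related to the metric in any way.

\begin{lemma}\label{lem:retraction}
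Let $(V,\rho)$ be a finite metric space, let $\emptyset\neq K\subset V$, and let $F$ be a forest with vertex set $V$. Then there is a random map $r\colon V\to K$ which fixes every point of $K$ and satisfies
\[
\E\,\rho\big(r(u),r(v)\big)\leq 2e\,\rho(u,v)\qquad\text{for every edge $\{u,v\}$ of $F$.}
\]
\end{lemma}
\begin{proof}
For $v\in V$, let $\pi(v)$ be a point of $K$ nearest to $v$ and put $h_v:=\rho(v,\pi(v))$. Choose a root in each component of $F$. Working away from the roots, we define $r(v)$ together with a random variable $\theta_v$, uniformly distributed on $[0,1)$, such that
\begin{equation}\label{eq:invariant}
\rho\big(v,r(v)\big)\leq(2e^{\theta_v}-1)h_v.
\end{equation}
This inequality forces $r(v)=v$ for $v\in K$, and it holds automatically if $r(v)=\pi(v)$.

Pick $\theta\in[0,1)$ uniformly at random. At each root $v$ put $\theta_v:=\theta$ and $r(v):=\pi(v)$. Now let $v$ be a child of a vertex $u$ already treated, and put $\ell:=\rho(u,v)$. The triangle inequality, \eqref{eq:invariant} for $u$, and the bound $h_u\leq h_v+\ell$ give
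\begin{equation}\label{eq:step}
\begin{split}
\rho\big(r(u),\pi(v)\big)&\leq\rho\big(r(u),v\big)+h_v\\
&\leq(2e^{\theta_u}-1)h_u+\ell+h_v\leq 2e^{\theta_u}(h_v+\ell).
\end{split}
\end{equation}

If $h_v=0$, put $\theta_v:=\theta_u$ and $r(v):=\pi(v)$. Then $\rho(r(u),r(v))\leq 2e\ell$ by \eqref{eq:step}.

If $h_v>0$, define $s>0$ by $h_v+\ell=e^sh_v$ and put
\[
\theta_v:=(\theta_u+s)\bmod 1,\qquad
r(v):=\begin{cases}r(u)&\text{if }\theta_u+s<1,\\ \pi(v)&\text{otherwise.}\end{cases}
\]
Since $s$ is not random, $\theta_v$ is uniformly distributed. In the first case the last expression in \eqref{eq:step} equals $2e^{\theta_v}h_v$, so \eqref{eq:invariant} holds for $v$; in the second case it is automatic. Finally, $r(v)$ can differ from $r(u)$ only when $\theta_u\geq 1-s$, so \eqref{eq:step} yields
\[
\E\,\rho\big(r(u),r(v)\big)\leq\int_{1-s}^1 2e^t(h_v+\ell)\,dt=2e(1-e^{-s})(h_v+\ell)=2e\ell.
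\]
(If $s>1$, the negative values of $t$ only enlarge the integral.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is clear from Fact~\ref{fact:cost}. For the second, consider any acyclic representation \eqref{eq:rep} of $\mu$ in $\MM$. Let $V$ consist of $0$ and all the points $x_i,y_i$, and put $K:=V\cap\NN$, so that $\mu\in\PP(V)\cap\PP(\NN)=\PP(K)$. Apply Lemma~\ref{lem:retraction} to the metric $\rho:=d^q$ on $V$ and the forest with edges $\{x_i,y_i\}$.

Since $r$ fixes the points of $K$, including $0$, the linear map $\delta(v)\mapsto\delta(r(v))$ is well defined on $\PP(V)$ and fixes $\mu$. So for every outcome of $r$,
\[
\mu=\sum_i a_i\big(\delta(r(x_i))-\delta(r(y_i))\big)
\]
is a representation of $\mu$ in $\NN$. Averaging its cost and using Jensen's inequality for the concave function $t\mapsto t^{p/q}$, we get
\[
\norm{\mu}_{\F_p(\NN)}^p\leq\sum_i|a_i|^p\,\E\Big[\rho\big(r(x_i),r(y_i)\big)^{p/q}\Big]\leq(2e)^{p/q}\sum_i|a_i|^pd^p(x_i,y_i).
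\]
By Fact~\ref{fact:cost} and Lemma~\ref{lem:forest}, the infimum of the last sum over all acyclic representations is $\norm{\mu}_{\F_p(\MM)}^p$.
\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

Let $C(p,q)$ be the least constant that can replace $(2e)^{1/q}$ in Theorem~\ref{thm:main}. By Fact~\ref{fact:cost}, it does not change if only finite spaces are allowed. C\'uth and Raunig showed that $C(p,q)\geq 2^{1/q}$ for $p<1$ and asked whether equality holds \cite[Proposition 3.18 and Question 1]{CR}. Since $C(p,q)\geq C(p,1)$, the next result shows that for $p$ close to $1$ equality fails for every $q\in[p,1]$.

\begin{proposition}\label{prop:sharp}
We have $\lim_{p\to1^-}C(p,1)=2e$.
\end{proposition}
\begin{proof}
Only the lower estimate needs proof. Fix $n\in\N$ and $\lambda>1$, and put
\[
k:=\lceil\lambda^{1/(1-p)}\rceil,\qquad \eta:=k^{p-1}\lambda^p\leq 1.
\]
Until the last sentence of the proof, all limits are taken as $p\to1^-$. Thus $k\to\infty$ and $\eta\to1$.

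Let $\MM$ be the vertex set of the complete $k$-ary tree with leaves at level $0$ and root $w$ at level $n$. Give it the weighted path metric in which a vertex of level $j\geq1$ is at distance $\lambda^j$ from the leaves below it. Let $\NN$ be the set of the $k^n$ leaves, choose one of them as the base point, and put $\mu:=\sum_{z\in\NN}\delta(z)$. A \emph{$j$-block} is the set of the $k^j$ leaves below a vertex of level $j$; the $0$-blocks are singletons. Two distinct leaves are at distance $2\lambda^j$, where $j$ is least such that they share a $j$-block.

\smallskip
\emph{The norm in $\F_p(\MM)$.} The vector $\mu$ is the sum of $k^n(\delta(w)-\delta(0))$ and all the terms $k^j(\delta(v)-\delta(u))$, where $v$ has level $j<n$ and $u$ is its parent. Hence
\begin{equation}\label{eq:upper}
k^{-n}\norm{\mu}^p_{\F_p(\MM)}\leq\eta^n+\lambda^p+(\lambda-1)^p\sum_{j=1}^{n-1}\eta^j\longrightarrow 2+n(\lambda-1).
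\end{equation}

\smallskip
\emph{The norm in $\F_p(\NN)$.} Take an acyclic representation of $\mu$ in $\NN$ of cost $c\leq\norm{\mu}^p_{\F_p(\NN)}+1$, and view it as a forest $F$ with vertex set $\NN$. By Theorem~\ref{thm:main} and \eqref{eq:upper}, $c=O(k^n)$.

The coordinates of $\mu$ over a set $S\subset\NN\setminus\{0\}$ add up to $|S|$, and only edges with exactly one end in $S$ contribute to this sum. So every component of $F$ contains $0$, that is, $F$ is a tree. For $z\neq0$, let $P(z)$ be the path in $F$ from $z$ to $0$, with $0$ omitted, and let $z'$ be the neighbour of $z$ in the direction of $0$. Taking $S=\{z\colon x\in P(z)\}$, we see that the edge $\{x,x'\}$ has coefficient $\pm m(x)$, where $m(x):=|\{z\colon x\in P(z)\}|$. Therefore
\begin{equation}\label{eq:paths}
c=\sum_{x\neq0}m(x)^pd^p(x,x')=\sum_{z\neq0}\ \sum_{x\in P(z)}m(x)^{p-1}d^p(x,x').
\end{equation}

For $0\leq j<n$, call a $j$-block \emph{heavy} if it contains $0$ or a point $x$ with $m(x)>k^{j+1}$. The function $m$ increases along paths towards $0$. So a heavy $j$-block not containing $0$ has a point $x$ with $m(x)>k^{j+1}$ and with $x'$ outside the block. This point contributes at least $(k\lambda)^{(j+1)p}=(k\eta)^{j+1}$ to the first sum in \eqref{eq:paths}. Consequently, the heavy $j$-blocks cover at most
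\[
k^j\big(1+c\,(k\eta)^{-j-1}\big)=O(k^{n-1})
\]
leaves. Thus all but $o(k^n)$ leaves lie in no heavy block.

Let $z$ be such a leaf and put $j_0:=0$. As long as $j_i<n$, let $x_i$ be the first point of $P(z)$ for which $x_i'$ lies outside the $j_i$-block of $z$, and define $j_{i+1}>j_i$ by $d(x_i,x_i')=2\lambda^{j_{i+1}}$. The points $x_i$ are distinct, and $m(x_i)\leq k^{j_i+1}$ because $x_i$ lies in the $j_i$-block of $z$. So the inner sum in \eqref{eq:paths} is at least
\[
\sum_i k^{(j_i+1)(p-1)}(2\lambda^{j_{i+1}})^p
\geq\Big(\frac2\lambda\Big)^p\eta^n\sum_i\lambda^{p(j_{i+1}-j_i)}
\geq\Big(\frac2\lambda\Big)^p\eta^n\,e\,p\,n\log\lambda,
\]
where we used $e^t\geq et$ and $\sum_i(j_{i+1}-j_i)=n$. It follows that
\[
\liminf k^{-n}\norm{\mu}^p_{\F_p(\NN)}\geq\liminf k^{-n}(c-1)\geq\frac{2en\log\lambda}{\lambda}.
\]

Comparing this with \eqref{eq:upper} and using $C(p,1)\geq C(p,1)^p$, we obtain
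\[
\liminf_{p\to1^-}C(p,1)\geq\frac{2en\log\lambda}{\lambda\big(2+n(\lambda-1)\big)}.
\]
To finish, let $n\to\infty$ and then $\lambda\to1^+$.
\end{proof}

\section{Open questions}\label{sec:open}

For $p<1$ we now have $2^{1/q}\leq C(p,q)\leq(2e)^{1/q}$. Proposition~\ref{prop:sharp} shows that the upper bound is sharp as $p\to1^-$, but it does not determine the constant for any fixed $p$.

\begin{question}
What are the values of $C(p,1)$ and $C(p,p)$ for a given $p\in(0,1)$? Is $C(p,1)>2$ for every such $p$?
\end{question}

\end{document}
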